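\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\carr}{\prec}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Universal constants for train track splitting sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sliding and splitting sequence of train tracks projects to a $700$--unparameterized quasi-geodesic in the curve complex of every subsurface that it cuts. The constant does not depend on the surface or the subsurface, and no recurrence is assumed. The best earlier bound was quadratic in the complexity of the surface.

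In the flip graph there is no universal constant. There we show that a splitting sequence of fully punctured tracks is longer than a geodesic by a factor of at most $\chi(S)^2$, and that this factor is exact in positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A splitting sequence of train tracks traces a path in the mapping class group, and subsurface projections record the progress of this path. Masur, Mosher, and Schleimer~\cite[Theorem~5.5]{MMS} showed that, for birecurrent tracks in a surface $S$, each such projection is a $Q(S)$--unparameterized quasi-geodesic. Aougab~\cite[Theorem~1.2]{AougabQuad} made this effective, with $Q(S) = O(\xi(S)^2)$. Our main result removes both the dependence on $S$ and the hypothesis of birecurrence.

\medskip
\noindent\textbf{Theorem~\ref{Thm:Main}.}
{\em Suppose that $\xi(S) \geq 1$, that $X \subset S$ is an essential subsurface, and that $\{\tau_i\}_{i=0}^N$ is a sliding and splitting sequence with $\pi_X(\tau_N) \neq \emptyset$. Then $\{\pi_X(\tau_i)\}$ is a $700$--unparameterized quasi-geodesic in $\calC(X)$. Moreover, there are numbers $s_0 \leq \dots \leq s_N$ so that $d_X(\tau_i,\tau_j)$ is within $600$ of $|s_i - s_j|$ for all $i$ and $j$.}
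\medskip

More was known in the case $X = S$, which goes back to Masur and Minsky~\cite[Theorem~1.3]{MM04}. There Hamenst\"adt obtained a constant independent of $S$; see the account in the introduction of Vokes~\cite{Vokes}. Also for $X = S$, with constants depending on $S$, Gadre and Schleimer~\cite[Section~2]{GS} explain how to drop the recurrence hypotheses. For general $X$ we know of no improvement on Aougab's bound.

Theorem~\ref{Thm:Main} follows from a statement about three nested tracks, which need not be joined by splittings.

\medskip
\noindent\textbf{Theorem~\ref{Thm:Reverse}.}
{\em Suppose that $\xi(S) \geq 1$, that $X \subset S$ is an essential subsurface, and that $\upsilon \carr \sigma \carr \tau$ are train tracks with $\pi_X(\upsilon) \neq \emptyset$. Then
\[
d_X(\tau,\sigma) + d_X(\sigma,\upsilon) \leq d_X(\tau,\upsilon) + 300.
\]}

Splitting sequences are also quasi-geodesics in the mapping class group, by work of Hamenst\"adt~\cite[Corollary~3]{Ham09}; see also~\cite[Section~6]{MMS}. It is natural to ask whether that constant is universal as well. In the flip graph $\calF(S)$ it is not, and for tracks dual to ideal triangulations we find its exact value.

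\medskip
\noindent\textbf{Theorem~\ref{Thm:Flip}.}
{\em Suppose that $\tau_0,\dots,\tau_N$ are fully punctured tracks in $S$, each a left or right split of the one before, with dual triangulations $\Delta_i$. Then
\[
N \leq \chi(S)^2 \cdot d_{\calF}(\Delta_0,\Delta_N).
\]
For every punctured surface of positive genus the factor $\chi(S)^2$ cannot be lowered, even if an additive error is allowed.}
\medskip

Unlike Theorem~\ref{Thm:Main}, this does not cover slides, central splits, or unpunctured complementary regions.

The proof of Theorem~\ref{Thm:Reverse} uses {\em returns} and {\em light strands} in place of the induced tracks, efficient position, and dual curves of~\cite{MMS}. A return is a pair of arcs that closes up to an essential curve. A strand is light if it crosses each tie at most twice. The key point is that a tie of $\sigma$ lies in a tie of $\tau$, and so meets a light strand of $\tau$ at most twice. This lets us trade a return made with a tie for a return made with that strand.

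Several ingredients are borrowed. Returns are a variant of Webb's surgered loops~\cite{Webb} and of the bicorns of Przytycki and Sisto~\cite{PS}. The argument placing them near geodesics follows Hensel, Przytycki, and Webb~\cite{HPW} and Bowditch~\cite{Bow}. Lemma~\ref{Lem:Linear} is a form of estimates of Bowditch~\cite{Bow} and Aougab~\cite{AougabHyp}; the latter used his to bound the diameter of the vertex cycles in $\calC(S)$. The boxes of Section~\ref{Sec:Flip} were suggested by the way Minsky and Taylor~\cite{MT} use rectangles to compare arcs with veering edges.

\section{Background}

\subsection{Coarse geometry}

For bounded nonempty subsets of a metric space write $d(A,B) = \diam(A \cup B)$. This satisfies the triangle inequality. A sequence of such sets $A_0,\dots,A_N$ is a {\em $Q$--unparameterized quasi-geodesic} if there are indices $0 = n_0 < \dots < n_M = N$ with two properties:
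\begin{itemize}
\item each of $|j-k|$ and $d(A_{n_j},A_{n_k})$ is at most $Q$ times the other, plus $Q$;
\item for each $k$, the union of the $A_i$ with $n_k \leq i \leq n_{k+1}$ has diameter at most $Q$.
\end{itemize}

\subsection{Curve complexes and subsurface projection}

Throughout, $S$ is a compact, connected, oriented surface of genus $g$ with $n$ boundary components, and $\xi(S) = 3g-3+n \geq 1$. An {\em essential subsurface} $X$ is a non-peripheral essential annulus, or a connected subsurface with essential boundary and $\xi(X) \geq 1$. We allow $X = S$.

Suppose that $X$ is not an annulus. The vertices of $\calC(X)$ are the isotopy classes of essential non-peripheral simple closed curves. Edges join disjoint curves, except that $\calC(X)$ is the Farey graph when $\xi(X) = 1$. If $i(a,b) > 0$ then
\begin{equation}
\label{Eq:Hempel}
d_X(a,b) \leq 2\log_2 i(a,b) + 2;
\end{equation}
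see \cite[Lemma~2.1]{Hempel} and \cite[Lemma~1.21]{Notes}. (In the Farey graph this is the Euclidean algorithm.) In particular, intersection number at most $4$ gives distance at most $6$, and intersection number at most $6$ gives distance at most $7$.

Suppose that $X$ is an annulus. The vertices of $\calC(X)$ are the essential arcs, up to isotopy fixing the boundary. Distinct vertices satisfy $d_X(a,b) = 1 + i(a,b)$, where only interior crossings are counted~\cite[Section~2]{MM00}.

Let $S^X$ be the cover of the interior of $S$ corresponding to $X$. Identify its Gromov compactification with $X$. An essential arc or an essential non-peripheral curve $a$ in $S^X$ determines a nonempty set $[a] \subset \calC(X)$, as follows. If $a$ is a curve, or $X$ is an annulus, then $[a] = \{a\}$. Otherwise $[a]$ consists of the essential non-peripheral boundary curves of a regular neighborhood of $a \cup \partial X$. When $X$ is not an annulus, $u \in [a]$, and $u' \in [a']$, we have
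\begin{equation}
\label{Eq:Convert}
i(u,u') \leq 4\,i(a,a') + 4, \quad\text{and}\quad i(u,u') \leq 2\,i(a,a') \text{ if $a'$ is a curve.}
\end{equation}
To see this, use collars of $\partial X$ of different widths for $a$ and $a'$.

For a curve $\alpha \subset S$, the projection $\pi_X(\alpha)$ is the union of the sets $[a]$, where $a$ ranges over the components of the preimage of $\alpha$ that are essential arcs or essential non-peripheral curves. If $\pi_X(\alpha) \neq \emptyset$ then $\alpha$ {\em cuts} $X$.

\subsection{Train tracks}

We follow the conventions of~\cite[Section~2]{MMS}. A {\em train track} $\tau$ is compact and trivalent. Each switch has one large half-branch and two small ones, with a {\em cusp} between the small ones. The neighborhood $N(\tau)$ is a union of rectangles, one per branch, foliated by {\em ties}. Each component of $\partial N(\tau)$ has a corner, and each complementary region has negative {\em index}. Here index is Euler characteristic, minus a quarter for each outward corner, plus a quarter for each inward corner. It is additive, and a cusp counts as two outward corners. We never assume recurrence or transverse recurrence.

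A curve or track $\sigma$ is {\em carried} by $\tau$, written $\sigma \carr \tau$, if it lies in $N(\tau)$ transversely to the ties. When $\sigma$ is a track we choose $N(\sigma) \subset N(\tau)$ so that each tie of $\sigma$ is a subarc of a tie of $\tau$. In a {\em sliding and splitting sequence} each track is a slide, or a left, right, or central split, of its predecessor; so $\tau_{i+1} \carr \tau_i$.

Let $V(\tau)$ be the set of vertex cycles. We abbreviate $\pi_X(V(\tau))$ to $\pi_X(\tau)$, and $d_X(\pi_X(\tau),\pi_X(\sigma))$ to $d_X(\tau,\sigma)$. Let $\tau^X$ be the preimage of $\tau$ in $S^X$. We use two standard consequences of the additivity of index. Both hold in $S$ and in $S^X$.

\begin{itemize}
\item[(T1)] In the universal cover, a carried path meets each tie at most once.
\item[(T2)] Given two carried curves, we may slide either one along ties until it is in minimal position with the other. Isotopic carried curves cross the same ties.
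\end{itemize}
For (T2), note that a bigon or an annulus between carried curves has non-negative index. So it contains no complementary region, and it is foliated by subarcs of ties running from one curve to the other. Compare~\cite[Section~4.1]{MMS}.

\begin{definition}
A {\em strand} of $\tau^X$ is an essential arc, or an essential non-peripheral curve, that is embedded in $S^X$ and carried by $\tau^X$. Its {\em weight} is the largest number of times it crosses a single tie. A strand is {\em light} if its weight is at most two. Let $\Lambda_X(\tau) \subset \calC(X)$ be the union of the sets $[a]$ over all light strands $a$.
\end{definition}

We need three lemmas from~\cite{MMS}, none of which assumes recurrence. (The wide arcs and curves of that paper have weight at most two.)

\begin{lemma}[{\cite[Lemmas~2.8, 2.9, and 3.3]{MMS}}]
\label{Lem:MMS}
Suppose that $\tau$ is a track and $X$ is an essential subsurface.
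\begin{enumerate}
\item A vertex cycle crosses each tie at most twice. Hence $\pi_X(\tau) \subset \Lambda_X(\tau)$.
\item If a curve carried by $\tau$ cuts $X$ then $\pi_X(\tau) \neq \emptyset$.
\item Suppose that $X$ is not an annulus and that the strand $a$ of $\tau^X$ is an arc. Then there is a light strand $a'$ with $i(a,a') = 0$, or a closed strand $\gamma$ with $i(a,\gamma) \leq 2$.
\end{enumerate}
\end{lemma}

\section{Returns}

In this section $X$ is not an annulus.

\begin{definition}
Suppose that $p$ and $q$ are transverse embedded arcs in the interior of $X$, both running from a point $x$ to a different point $z$. The pair $(p,q)$ is a {\em return} if
\begin{itemize}
\item the arcs meet with the same sign at $x$ and at $z$, and
\item their interiors are disjoint, or meet in a single point $y$, where the sign is the opposite one.
\end{itemize}
If the interiors are disjoint set $c(p,q) = p \cup q$. Otherwise set
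\[
c(p,q) = p[x,y] \cdot q[y,z] \cdot p[z,y] \cdot q[y,x].
\]
This loop turns a corner at both visits to $y$, so a small perturbation makes it simple. We call the two or four subarcs above its {\em sides}.
\end{definition}

The definition is symmetric in $p$ and $q$. Say that $q$ points to the left of $p$ at $x$. Then $q$ leaves $x$ to the left of $p$ and, traversed backwards, leaves $z$ to the right. Likewise $q[y,z]$ leaves $y$ to the right and $q[y,x]$ leaves $y$ to the left. This gives the {\em zigzag property}: at the two ends of any side of $c(p,q)$, the neighboring sides depart one to the left and one to the right.

\begin{remark}
\label{Rem:Find}
Suppose that an arc or curve meets an arc $p$ at least three times. Then it has a subarc $r$ whose endpoints lie on $p$ with equal sign. Take $r$ minimal. The interior of $r$ then meets $p$ at most once, and with the opposite sign. So $|r \cap p| \leq 3$, and $(p',r)$ is a return, where $p' \subset p$ joins the endpoints of $r$.
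\end{remark}

\begin{lemma}
\label{Lem:Essential}
Suppose that $(p,q)$ is a return and that $p$ lies in an essential non-peripheral curve $a$. Suppose that, in the universal cover, no lift of $q$ meets a lift of $a$ twice. Then $c(p,q)$ is essential and non-peripheral.
\end{lemma}

\begin{proof}
Lift $c = c(p,q)$ to a bi-infinite path $\wt c$. Its successive $p$--sides lie on lifts $a_k$ of $a$, for $k \in \mathbb{Z}$. The $q$--side joining $a_k$ to $a_{k+1}$ meets each of them only once, so these lifts are distinct and thus disjoint. By the zigzag property $a_k$ separates $a_{k-1}$ from $a_{k+1}$. Hence $\wt c$ travels arbitrarily far into both sides of $a_0$. It follows that every curve homotopic to $c$ meets $a$. A trivial or peripheral curve can be homotoped off $a$.
\end{proof}

\begin{lemma}
\label{Lem:Trade}
Suppose that $(p,q)$ and $(p',r)$ are returns with $p' \subset p$. Suppose that $r$ is transverse to $p$ and $q$, misses $p \cap q$, and has $|r \cap p| \leq 3$ and $|r \cap q| \leq 2$. Then $i\big(c(p,q),c(p',r)\big) \leq 6$.
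\end{lemma}

\begin{proof}
Let $D$ be a thin disk neighborhood of $p$. Each of $q \smallsetminus D$ and $r \smallsetminus D$ has at most two components. So each of the two curves meets $D$ in at most two arcs. After straightening these to chords there are at most four crossings in $D$. Outside of $D$ the curves follow $q$ and $r$, and so cross at most twice.
\end{proof}

\subsection{Returns lie near geodesics}

Given $a,b \in \calC(X)$, realize them in minimal position. Let $L(a,b)$ consist of $a$, $b$, and the curves $c(p,q)$ of all returns with $p \subset a$ and $q \subset b$. Minimal position is unique up to isotopy, so $L(a,b)$ is well-defined. By Lemma~\ref{Lem:Essential} it is a subset of $\calC(X)$. If $d_X(a,b) \leq 1$ then no two crossings have the same sign, so $L(a,b) = \{a,b\}$.

\begin{lemma}
\label{Lem:Slim}
For all $a,b,e \in \calC(X)$, the set $L(a,b)$ lies in the $7$--neighborhood of $L(a,e) \cup L(e,b)$.
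\end{lemma}

\begin{proof}
Put the three curves in pairwise minimal position, with no triple points. Consider $c = c(p,q) \in L(a,b)$. If $e$ meets each of $p$ and $q$ at most twice then $i(c,e) \leq 4$ and we are done.

Otherwise consider the subarcs of $e$ whose endpoints both lie on $p$ with equal sign, or both lie on $q$ with equal sign. Let $r$ be a minimal one; by symmetry its endpoints lie on $p$. Minimality gives $|r \cap q| \leq 2$. Remark~\ref{Rem:Find} gives a return $(p',r)$, whose curve lies in $L(a,e)$. Now apply Lemma~\ref{Lem:Trade} and \eqref{Eq:Hempel}.
\end{proof}

\begin{proposition}
\label{Prop:Near}
The set $L(a,b)$ lies in the $77$--neighborhood of every geodesic from $a$ to $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Slim} and induction on $k$, the set $L(a,b)$ lies in the $7k$--neighborhood of any path from $a$ to $b$ of length at most $2^k$.

Fix $\ell$. Let $D$ be the largest distance from a curve $c \in L(a,b)$ to a geodesic $G$ from $a$ to $b$, taken over all choices with $d_X(a,b) \leq \ell$. By the first paragraph $D$ is finite. Choose $a,b,c,G$ realizing $D$, and let $w \in G$ be closest to $c$. Let $z_1$ and $z_2$ be the vertices of $G$ at distance $2D+15$ from $w$, towards $a$ and $b$ respectively. If $G$ ends sooner, use its endpoint instead.

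Applying Lemma~\ref{Lem:Slim} twice, $c$ is within $14$ of
\[
L(a,z_1) \cup L(z_1,z_2) \cup L(z_2,b).
\]
If $z_1 = a$ then the first set is contained in the second. If $z_1 \neq a$ then the part of $G$ from $a$ to $z_1$ is at distance at least $D + 15$ from $c$. By the choice of $D$, the set $L(a,z_1)$ is then at distance at least $15$ from $c$. The same holds at the other end. So $c$ is within $14$ of $L(z_1,z_2)$, and the first paragraph gives
\[
D \leq 14 + 7 \lceil \log_2(4D+30) \rceil.
\]
This fails for every integer $D \geq 78$.
\end{proof}

\subsection{Curves with few intersections}

\begin{lemma}
\label{Lem:Linear}
If $a,b \in \calC(X)$ have $i(a,b) \leq 100(|\chi(X)|+2)$ then $d_X(a,b) \leq 21$.
\end{lemma}

\begin{proof}
Set $m = |\chi(X)|$. If $m \leq 8$ then $i(a,b) \leq 1000$ and \eqref{Eq:Hempel} suffices. So suppose that $m \geq 9$, and put $a$ and $b$ in minimal position.

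Suppose that $\Gamma \supset b$ is a connected graph with $\chi(\Gamma) > -m$. Then some component of $X \smallsetminus \Gamma$ has negative Euler characteristic. So some vertex of $\calC(X)$ is disjoint from $\Gamma$. If $0 < i(a,b) < m$ we take $\Gamma = a \cup b$ and find $d_X(a,b) \leq 2$.

If $i(a,b) \geq m$, let $p_0 \subset a$ be a subarc meeting $b$ in exactly $m$ points, two of which are its endpoints. The graph $\Gamma = b \cup p_0$ has Euler characteristic $1-m$. The $m$ points cut $b$ into $m$ segments. By averaging, some union $q_0$ of two consecutive segments has
\[
|q_0 \cap a| \leq 2\,i(a,b)/m + 1 < 256.
\]
As $|q_0 \cap p_0| = 3$, there is a return $(p,q)$ with $p \subset p_0$ and $q \subset q_0$. Its curve $c$ lies in a neighborhood of $\Gamma$, so $d_X(c,b) \leq 2$. Each $p$--side of $c$ can be perturbed to cross $a$ only once, so $i(c,a) \leq |q_0 \cap a|$. Thus $d_X(c,a) \leq 17$ by \eqref{Eq:Hempel}.
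\end{proof}

\section{Light strands}

\subsection{Counting intersections}

The track $\tau^X$ may have very many branches in the core of $S^X$, even when $X$ is small. Nevertheless the next bound involves only $X$. Here $X$ may be an annulus.

\begin{lemma}
\label{Lem:Count}
Suppose that $a$ and $a'$ are strands of $\tau^X$, of weights at most $m$ and $m'$. Then $i(a,a') \leq 3mm'(|\chi(X)|+2)$.
\end{lemma}

\begin{proof}
Collapse the ties, so that $a$ and $a'$ become smooth paths in $\tau^X$. Call a pair of lifts $(\wt a,\wt a')$ to the universal cover {\em linked} if their four endpoints at infinity are distinct and alternate. Straightening to geodesics shows that there are at least $k = i(a,a')$ orbits of linked pairs under $\pi_1(X)$. Fix $k$ of them.

The two lifts in a linked pair share a compact segment, and at both of its ends they leave a switch along different small half-branches. A linked pair has trivial stabilizer. So downstairs we obtain $2k$ distinct {\em divergences}: triples made of a switch, a passage of $a$ through it, and a passage of $a'$ through it that uses the other small half-branch.

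If $a$ is an arc, truncate it at midpoints of branches, keeping all of these passages. Do the same for $a'$. Let $\Gamma \subset \tau^X$ be the union of the two resulting compact paths. This finite graph is smooth at its bivalent vertices. It has $v_1 \leq 4$ univalent vertices and, say, $v_3$ trivalent vertices. Every divergence occurs at a trivalent vertex, and each such vertex supports at most $mm'$ of them. So
\[
2k \leq mm'v_3.
\]

Let $f$ be the number of disk components of $X \smallsetminus \Gamma$. A disk with $r$ cusps and $t$ univalent vertices on its boundary has index $1 - r/2 + t/2$. It is also tiled by rectangles and at least one compact complementary region of $\tau^X$, so its index is negative. Hence $r \geq 3$. There is one cusp per trivalent vertex, so $3f \leq v_3$. Therefore
\[
\chi(X) \leq \chi(\Gamma) + f \leq \frac{v_1 - v_3}{2} + \frac{v_3}{3}.
\]
This gives $v_3 \leq 6|\chi(X)| + 12$, and the lemma follows.
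\end{proof}

Set $K = 49$ if $X$ is an annulus and $K = 21$ otherwise.

\begin{proposition}
\label{Prop:Diameter}
For every track $\tau$ we have $\diam \Lambda_X(\tau) \leq K$. If $\sigma$ is a slide or split of $\tau$ with $\pi_X(\sigma) \neq \emptyset$ then $d_X(\tau,\sigma) \leq K$.
\end{proposition}

\begin{proof}
Suppose that $a$ and $a'$ are strands of weights at most two and four. Lemma~\ref{Lem:Count} gives $i(a,a') \leq 24(|\chi(X)|+2)$. If $X$ is an annulus then $d_X(a,a') \leq 49$. If not, then \eqref{Eq:Convert} and Lemma~\ref{Lem:Linear} show that every curve of $[a]$ is within $21$ of every curve of $[a']$. This proves the first statement.

For the second, it suffices to check that a vertex cycle $\alpha$ of $\sigma$ crosses each tie of $\tau$ at most four times. Every branch of $\tau$, other than the one that was split or slid, is covered exactly once by $\sigma$. So $\alpha$ runs over it at most twice. The remaining branch has a large end, and the switch condition there gives the bound of four.
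\end{proof}

\subsection{Finding light curves}

\begin{lemma}
\label{Lem:Light}
Suppose that $X$ is not an annulus and that $\gamma$ is a closed strand of $\tau^X$ which is not light. Then there is a return $(p,t)$, with $p \subset \gamma$ and $t$ contained in a tie, so that $c(p,t)$ is isotopic to a light closed strand.
\end{lemma}

\begin{proof}
Choose one tie in the middle of each branch. One of these is crossed by $\gamma$ at least three times. So some subarc $p \subset \gamma$ has both endpoints on one chosen tie, with equal sign. Take $p$ minimal among all such subarcs, for all chosen ties. Let $T$ be the tie containing its endpoints and let $t \subset T$ join them.

The interior of $p$ crosses each chosen tie at most once in each direction. It crosses $T$ at most once, in the direction opposite to that at the endpoints. So $(p,t)$ is a return. By the zigzag property the $t$--sides of $c(p,t)$ can be tilted to be transverse to the ties. The resulting carried curve has weight at most two. It is essential and non-peripheral by (T1) and Lemma~\ref{Lem:Essential}.
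\end{proof}

\section{The reverse triangle inequality}

\begin{theorem}
\label{Thm:Reverse}
Suppose that $\xi(S) \geq 1$, that $X \subset S$ is an essential subsurface, and that $\upsilon \carr \sigma \carr \tau$ are train tracks with $\pi_X(\upsilon) \neq \emptyset$. Then
\[
d_X(\tau,\sigma) + d_X(\sigma,\upsilon) \leq d_X(\tau,\upsilon) + 300.
\]
\end{theorem}

The projections of $\sigma$ and $\tau$ are nonempty by Lemma~\ref{Lem:MMS}(2). Set $E = 5$ if $X$ is an annulus and $E = 180$ otherwise. The main step is the following.

\begin{proposition}
\label{Prop:Between}
Suppose that $\alpha \carr \sigma \carr \tau$, where $\alpha$ is a curve cutting $X$. Then there are $b \in \Lambda_X(\tau)$, $c \in \Lambda_X(\sigma)$, and $u \in \pi_X(\alpha)$ with
\[
d_X(b,c) + d_X(c,u) \leq d_X(b,u) + E.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Reverse}]
Apply the proposition to a vertex cycle $\alpha$ of $\upsilon$ that cuts $X$. Proposition~\ref{Prop:Diameter} gives
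\begin{gather*}
d_X(\tau,\sigma) \leq d_X(b,c) + 2K, \qquad d_X(\sigma,\upsilon) \leq d_X(c,u) + 2K, \\
d_X(b,u) \leq d_X(\tau,\upsilon) + K.
\end{gather*}
So the inequality holds with error $E + 5K$. This is $250$ for annuli and $285$ otherwise.
\end{proof}

To prove Proposition~\ref{Prop:Between}, fix a lift $a$ of $\alpha$ that is a strand of $\sigma^X$. It is also a strand of $\tau^X$.

\subsection{Non-annuli}

Suppose that $X$ is not an annulus. Pick $u \in [a]$.

Suppose first that some light strand $a'$ of $\sigma^X$ has $i(a,a') = 0$. Take any $c \in [a']$ and any $b \in \Lambda_X(\tau)$. By \eqref{Eq:Convert} and \eqref{Eq:Hempel} we have $d_X(c,u) \leq 6$. So the proposition holds with error $12$.

Otherwise there is a closed strand $\gamma$ of $\sigma^X$ with $i(a,\gamma) \leq 2$: either $a$ is closed, or Lemma~\ref{Lem:MMS}(3) applies. Then $i(u,\gamma) \leq 4$, so $d_X(u,\gamma) \leq 6$.

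The curve $\gamma$ is also carried by $\tau^X$. So, by Lemma~\ref{Lem:Light}, there is a light closed strand $b$ of $\tau^X$. Using (T2), slide $b$ along the ties of $\tau^X$ until it is in minimal position with $\gamma$. It still crosses each of those ties at most twice.

We claim that some $c \in \Lambda_X(\sigma)$ is within $7$ of $L(\gamma,b)$. If $\gamma$ is light in $\sigma^X$, take $c = \gamma$. If not, apply Lemma~\ref{Lem:Light} in $\sigma^X$ and take $c = c(p,t)$. The arc $t$ lies in a tie of $\sigma^X$, and so in a tie of $\tau^X$. Therefore
\[
|b \cap t| \leq 2.
\]
After a small perturbation $b$ misses $p \cap t$. If $|b \cap p| \leq 2$ then $i(b,c) \leq 4$ and the claim holds. If $|b \cap p| \geq 3$ then Remark~\ref{Rem:Find} gives a return $(p',r)$ with $p' \subset p \subset \gamma$ and $r \subset b$. Its curve lies in $L(\gamma,b)$. Since $|r \cap t| \leq 2$, Lemma~\ref{Lem:Trade} shows that this curve is within $7$ of $c$. The claim is proved.

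By Proposition~\ref{Prop:Near}, the curve $c$ is within $84$ of a geodesic from $b$ to $\gamma$. Thus
\[
d_X(b,c) + d_X(c,\gamma) \leq d_X(b,\gamma) + 168.
\]
Replacing $\gamma$ by $u$ costs at most $12$. This proves Proposition~\ref{Prop:Between} for non-annuli.

\subsection{Annuli}

Suppose that $X$ is an annulus, and take $u = a$. Let $\beta$ be a vertex cycle of $\tau$ cutting $X$. Slide $\beta$ along ties into minimal position with $\alpha$, and let $b$ be an essential lift of $\beta$. Then $b$ is a light strand of $\tau^X$, and
\[
|a \cap b| = i(a,b) \leq d_X(a,b).
\]
If $a$ is light in $\sigma^X$ take $c = a$. So suppose that $a$ crosses some tie $T$ of $\sigma^X$ more than once. Let $x$ and $y$ be the first and last points of $a$ on $T$. These cut $a$ into an open ray $a_-$, a compact arc $p$, and an open ray $a_+$. Let $t \subset T$ join $x$ to $y$.

In the universal cover the lifts of $a$ are disjoint coherently oriented lines, each separating the previous one from the next. By (T1) a tie crosses them in order. So all crossings of $a$ with any one tie have the same sign.

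Now suppose that a subarc $a'$ of $a$ crosses a tie $T'$ at least twice. Take two points of $a' \cap T'$ that are adjacent along $T'$, and join them along $a'$ and along $T'$. This gives a simple carried curve crossing $T'$. It is essential by (T1), so it is a core of the annulus. Taking $a' = a$ and $T' = T$ gives a carried core that crosses $T$. If $a_-$ or $a_+$ crossed some tie twice, we would also obtain a carried core missing $T$. This contradicts (T2).

Thus each of $a_\pm$ crosses each tie at most once. It follows that $c = a_- \cup t \cup a_+$, with $t$ tilted, is a light strand of $\sigma^X$. Let $k \geq 1$ be the number of times the loop $p \cup t$ winds about the annulus. The arcs $a$ and $c$ have the same endpoints and differ by $k$ Dehn twists, so $d_X(c,a) = k$. The essential arc $b$ meets the loop at least $k$ times, and $|b \cap t| \leq 2$. Hence
\[
d_X(c,a) \leq |b \cap p| + 2 \quad\text{and}\quad d_X(b,c) \leq 1 + |b \cap (a_- \cup a_+)| + 2.
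\]
Adding these gives $d_X(b,c) + d_X(c,a) \leq |a \cap b| + 5 \leq d_X(b,a) + 5$. This completes the proof of Proposition~\ref{Prop:Between}. \qed

\subsection{Quasi-geodesics}

\begin{corollary}
\label{Cor:Nested}
Suppose that $\tau_N \carr \dots \carr \tau_0$ are train tracks with $\pi_X(\tau_N) \neq \emptyset$. Then there are numbers $s_0 \leq \dots \leq s_N$ so that $d_X(\tau_i,\tau_j)$ is within $600$ of $|s_i - s_j|$ for all $i$ and $j$. If $d_X(\tau_i,\tau_{i+1}) \leq R$ for all $i$, then $\{\pi_X(\tau_i)\}$ is a $(2R+600)$--unparameterized quasi-geodesic.
\end{corollary}

\begin{proof}
Write $d(i,j) = d_X(\tau_i,\tau_j)$ and $t_i = d(0,i)$. For $i \leq j$, the triangle inequality and Theorem~\ref{Thm:Reverse} give
\[
t_j - t_i \leq d(i,j) \leq t_j - t_i + 300.
\]
So $s_i = \max_{k \leq i} t_k$ satisfies $t_i \leq s_i \leq t_i + 300$. The first statement follows.

For the second, set $n_0 = 0$. Let $n_{k+1}$ be the first index after $n_k$ with $d(n_k,n_{k+1}) \geq 301$, or $N$ if there is no such index. Stop on reaching $N$. For $n_k \leq i \leq n_{k+1}$ we have $d(n_k,i) \leq R + 300$. So each block has diameter at most $2R + 600$, and $d(n_j,n_k) \leq (R+300)(k-j)$ for $j < k$. Applying Theorem~\ref{Thm:Reverse} repeatedly,
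\[
d(n_j,n_k) \geq \sum_{l=j}^{k-1} d(n_l,n_{l+1}) - 300(k-j-1) \geq k-j-1,
\]
because every term of the sum, except perhaps the last, is at least $301$.
\end{proof}

\begin{theorem}
\label{Thm:Main}
Suppose that $\xi(S) \geq 1$, that $X \subset S$ is an essential subsurface, and that $\{\tau_i\}_{i=0}^N$ is a sliding and splitting sequence with $\pi_X(\tau_N) \neq \emptyset$. Then $\{\pi_X(\tau_i)\}$ is a $700$--unparameterized quasi-geodesic in $\calC(X)$. Moreover, there are numbers $s_0 \leq \dots \leq s_N$ so that $d_X(\tau_i,\tau_j)$ is within $600$ of $|s_i - s_j|$ for all $i$ and $j$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:Diameter} we may apply Corollary~\ref{Cor:Nested} with $R = 50$.
\end{proof}

We have not tried to make these numerical values as small as possible.

\section{Splitting sequences in the flip graph}
\label{Sec:Flip}

Suppose now that $S$ has boundary, and regard its boundary components as punctures. The {\em flip graph} $\calF(S)$ has a vertex for each isotopy class of ideal triangulation, and an edge for each flip. It is quasi-isometric to the mapping class group; see~\cite{DP}.

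A track is {\em fully punctured} if every complementary region is a once-punctured polygon. Such a track is a spine of $S$. It has $2|\chi(S)|$ cusps and is dual to an ideal triangulation. A left or right split flips the edge dual to the split branch.

\begin{theorem}
\label{Thm:Flip}
Suppose that $\tau_0,\dots,\tau_N$ are fully punctured tracks in $S$, each a left or right split of the one before, with dual triangulations $\Delta_i$. Then
\[
N \leq \chi(S)^2 \cdot d_{\calF}(\Delta_0,\Delta_N).
\]
For every punctured surface of positive genus the factor $\chi(S)^2$ cannot be lowered, even if an additive error is allowed.
\end{theorem}

We will declare each ideal triangulation to be either before or after each of the $N$ splits. We then show that one flip changes at most $\chi(S)^2$ of these answers.

\subsection{Boxes}

Fix a complete hyperbolic metric of finite area and lift to $\HH^2$. Each $\wt\tau_i$ is a tree dual to $\wt\Delta_i$. A {\em route} is a bi-infinite smooth path in $\wt\tau_i$. It has two endpoints on the circle at infinity. Neither is an ideal vertex, since every region has a cusp and so no route follows the boundary of a region forever. Collapsing ties maps $\wt\tau_{i+1}$ onto $\wt\tau_i$, and sends each route to a route with the same endpoints.

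Suppose that the large branch $e$, with cusps $s$ and $s'$ at its ends, is split. Then $e$ is replaced by a small branch, the {\em diagonal}, and the two cusps pass each other. Afterwards the large half-branch at $s$ is one of the two half-branches that were small at $s'$. In this way cusps keep their names along the sequence. A cusp $s$ always lies in the same complementary region, whose ideal vertex we call $P(s)$.

For a cusp $s$ of $\wt\tau_i$, let $R_i(s)$ be the set of routes running over the large half-branch at $s$, oriented away from $s$ along it. Their initial points form a closed set lying on one side of the dual edge. Let $I_i^-(s)$ be the smallest arc of the circle, on that side, containing this set. Define $I_i^+(s)$ in the same way using terminal points. We call this pair of arcs the {\em box} of $s$ at time $i$. Its complement consists of two open {\em gaps}, each containing one endpoint of the dual edge. Note that $P(s) \in I_i^-(s)$, since routes arrive along both sides of the cusp.

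\begin{lemma}
\label{Lem:Boxes}
If $i \leq j$ then $I_j^\pm(s) \subset I_i^\pm(s)$. Also, two cusps of the lifted tracks pass each other at most once.
\end{lemma}

\begin{proof}
For the first statement it suffices to show that $R_{i+1}(s) \subset R_i(s)$. This is clear if $s$ is not at an end of a split branch. Otherwise the new large half-branch at $s$ was small at the far end of the split branch $e$. Any route over it therefore ran over $e$, in the same direction.

Suppose that $s$ and $s'$ pass each other between times $i$ and $i+1$. The new large half-branch at $s$ borders the region of $s'$. So $P(s')$ is an endpoint of its dual edge, and thus $P(s') \notin I_{i+1}^+(s)$. If $s$ and $s'$ were again the ends of a large branch, at a time $j > i$, we would have $P(s') \in I_j^-(s') = I_j^+(s)$. This contradicts the first statement.
\end{proof}

An ideal edge is {\em horizontal} for a box if it joins the two arcs, and {\em vertical} if it joins the two gaps. A horizontal edge and a vertical edge must cross. A vertical edge crosses every route of $R_i(s)$.

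An {\em event} at step $i$ is a lift $e$ of the branch that is split in passing from $\tau_i$ to $\tau_{i+1}$. The two cusps of $e$ have the same box at time $i$, up to exchanging the signs. We call this the box of the event. Each of its two arcs and two gaps contains an ideal vertex.

\begin{lemma}
\label{Lem:Sperner}
For any event and any ideal triangulation $\Delta$, the lift $\wt\Delta$ has a horizontal edge or a vertical edge, but not both.
\end{lemma}

\begin{proof}
Take a polygon made of finitely many triangles of $\wt\Delta$, with vertices in both arcs and both gaps. Color its vertices with three colors: one for $I^-$, one for the first gap, and one for the union of $I^+$ and the second gap. By Sperner's lemma some triangle has all three colors. If its third vertex is in $I^+$ then it has a horizontal edge. If not, it has a vertical edge. Both kinds cannot occur, since edges of $\wt\Delta$ do not cross.
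\end{proof}

Say that $\Delta$ is {\em before} step $i$ if $\wt\Delta$ has a vertical edge, and {\em after} step $i$ if it has a horizontal edge. By equivariance this does not depend on the event chosen at step $i$.

\subsection{The upper bound}

\begin{lemma}
\label{Lem:Ends}
The triangulation $\Delta_0$ is before every step, and $\Delta_N$ is after every step.
\end{lemma}

\begin{proof}
Fix an event $e$ at step $i$, and let $s$ be one of its cusps. The edge of $\wt\Delta_0$ dual to the large half-branch at $s$ is vertical for the box of $s$ at time $0$. By Lemma~\ref{Lem:Boxes} it is vertical for $e$.

Now let $f$ be any edge of $\wt\Delta_N$. We find a route of $\wt\tau_i$ over $e$ that does not cross $f$; then $f$ is not vertical, and Lemma~\ref{Lem:Sperner} finishes the proof.

Suppose that $f$ lies in $\wt\Delta_j$ for all $j \geq i$. Then $f$ is dual to a branch of $\wt\tau_i$ other than $e$. Since $e$ is large, a route over $e$ may turn either way at each end, and so can avoid that branch.

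Otherwise $f$ is dual to a diagonal of $\wt\tau_{j+1}$, created at some step $j \geq i$. Delete from $\wt\tau_{j+1}$ all diagonals created at that step. They are small, so every remaining point still lies on a route. What remains still collapses onto $\wt\tau_j$, and so onto $\wt\tau_i$. Hence some route avoiding these diagonals collapses to a route over $e$. It does not cross $f$.
\end{proof}

\begin{lemma}
\label{Lem:OneFlip}
Suppose that $\Delta'$ is obtained from $\Delta$ by a flip. Then there are at most $\chi(S)^2$ steps that $\Delta$ is before and $\Delta'$ is after.
\end{lemma}

\begin{proof}
Suppose that the flip replaces $v$ by $h$. Fix lifts $\wt v$ and $\wt h$ that cross, and orient $\wt h$. As $v$ and $h$ cross exactly once, no other lift of $h$ crosses $\wt v$.

Call an event {\em caught} if $\wt v$ is vertical and $\wt h$ is horizontal for it. Suppose that $\Delta$ is before, and $\Delta'$ is after, step $i$. For an event at that step, a vertical edge of $\wt\Delta$ crosses a horizontal edge of $\wt\Delta'$. These edges must be a translate of the pair $(\wt v,\wt h)$. So some event at step $i$ is caught, and it suffices to count caught events.

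Call a cusp $s$ of a caught event at step $i$ {\em forward} if $\wt h$ runs from $I_i^-(s)$ to $I_i^+(s)$, and {\em backward} otherwise. Each caught event has one cusp of each kind. By Lemma~\ref{Lem:Boxes}, a cusp is of the same kind in all caught events containing it.

Suppose that $s$ and $gs$, for a deck transformation $g$, belong to caught events at steps $i \leq j$ respectively. Then $g^{-1}\wt h$ is horizontal for the box of $s$ at time $j$. By Lemma~\ref{Lem:Boxes} it is horizontal at time $i$ as well. So it crosses $\wt v$. Hence $g^{-1}\wt h = \wt h$, and $g$ is the identity.

Thus the cusps of caught events lie in distinct orbits. If there are $n_+$ forward and $n_-$ backward cusps, then $n_+ + n_- \leq 2|\chi(S)|$. By Lemma~\ref{Lem:Boxes} each pair of cusps shares at most one event. So there are at most $n_+ n_- \leq \chi(S)^2$ caught events.
\end{proof}

Consider a geodesic in $\calF(S)$ from $\Delta_0$ to $\Delta_N$. By Lemma~\ref{Lem:Ends}, for each of the $N$ steps, some flip of this geodesic passes from before that step to after it. Lemma~\ref{Lem:OneFlip} now gives the inequality of Theorem~\ref{Thm:Flip}.

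\subsection{Sharpness}

Suppose that $S$ has genus $g \geq 1$, and set $k = |\chi(S)|$. We may build $S$ from an annulus $A$, with $k$ edges on each boundary circle, by gluing top edges to bottom edges and deleting the vertices. For one puncture we have $k = 2g-1$, and we glue the edges in reversed order. Each further puncture is obtained by subdividing a glued pair of edges.

Orient the core of $A$. Let $\tau$ consist of the core and $k$ more branches, one through each glued pair of edges. Each of these diverges from the core towards the top, and merges with the core from the bottom. Arrange that, along the core, all $k$ merging switches come first and then all $k$ diverging switches. Each vertex of $A$ contributes one cusp to the region about its puncture. So $\tau$ is a fully punctured track. Let $\Delta$ be its dual.

When a merging switch is followed immediately by a diverging switch, the branch between them is large. The split that preserves the core exchanges their order. So, using $k^2$ splits, we can move every diverging switch past every merging switch once. The result is $D(\tau)$, where $D$ is a Dehn twist about the core. Repeating, we reach $D^m(\tau)$ after $mk^2$ splits.

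On the other hand, choose a top vertex and a bottom vertex of $A$, and at each take a loop parallel to the core. Extend these loops to a triangulation $\Delta^*$. The annulus between them consists of two triangles, so $D(\Delta^*)$ is one flip from $\Delta^*$. Therefore
\[
d_{\calF}(\Delta,D^m(\Delta)) \leq m + 2\,d_{\calF}(\Delta,\Delta^*).
\]
Letting $m$ tend to infinity completes the proof of Theorem~\ref{Thm:Flip}. \qed

\subsection{Veering triangulations}

Suppose that $\phi$ is a pseudo-Anosov map of $S$ whose singularities all lie at punctures. Agol~\cite{Agol} constructs a sequence of left and right splits taking a fully punctured track $\tau$ to $\phi(\tau)$. The veering triangulation of the mapping torus has one tetrahedron for each of these splits.

\begin{corollary}
For every ideal triangulation $\Delta$ of $S$, the veering triangulation of the mapping torus of $\phi$ has at most $\chi(S)^2 \cdot d_{\calF}(\Delta,\phi(\Delta))$ tetrahedra.
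\end{corollary}

\begin{proof}
Let $t$ be the number of tetrahedra and let $\Delta_0$ be dual to $\tau$. Applying Theorem~\ref{Thm:Flip} to $m$ periods of Agol's sequence gives
\[
mt \leq \chi(S)^2 \big( m\,d_{\calF}(\Delta,\phi(\Delta)) + 2\,d_{\calF}(\Delta_0,\Delta) \big).
\]
Divide by $m$ and let $m$ tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. \textbf{560} (2011), 1--17.

\bibitem{AougabHyp} T.~Aougab, \emph{Uniform hyperbolicity of the graphs of curves}, Geom. Topol. \textbf{17} (2013); arXiv:1212.3160.

\bibitem{AougabQuad} T.~Aougab, \emph{Quadratic bounds on the quasiconvexity of nested train track sequences}, arXiv:1306.1428.

\bibitem{Bow} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem{DP} V.~Disarlo and H.~Parlier, \emph{The geometry of flip graphs and mapping class groups}, arXiv:1411.4285.

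\bibitem{GS} V.~Gadre and S.~Schleimer, \emph{The curves not carried}, arXiv:1410.4886.

\bibitem{Ham09} U.~Hamenst\"adt, \emph{Geometry of the mapping class groups I: Boundary amenability}, Invent. Math. \textbf{175} (2009).

\bibitem{Hempel} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001).

\bibitem{HPW} S.~Hensel, P.~Przytycki, and R.~C.~H. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem{MM00} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{MM04} H.~Masur and Y.~Minsky, \emph{Quasiconvexity in the curve complex}, Contemp. Math. \textbf{355} (2004).

\bibitem{MMS} H.~Masur, L.~Mosher, and S.~Schleimer, \emph{On train track splitting sequences}, Duke Math. J. \textbf{161} (2012). Numbering follows arXiv:1004.4564.

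\bibitem{MT} Y.~Minsky and S.~J. Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. \textbf{27} (2017).

\bibitem{PS} P.~Przytycki and A.~Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, Adv. Stud. Pure Math. \textbf{73} (2017).

\bibitem{Notes} S.~Schleimer, \emph{Notes on the complex of curves}, lecture notes.

\bibitem{Vokes} K.~M. Vokes, \emph{Uniform quasiconvexity of the disc graphs in the curve graphs}, arXiv:1703.10595.

\bibitem{Webb} R.~C.~H. Webb, \emph{A short proof of the bounded geodesic image theorem}, arXiv:1301.6187.

\end{thebibliography}

\end{document}
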